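\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sW}{\mathsf W}
\newcommand{\su}{\mathsf u}
\newcommand{\sq}{\mathsf q}

\title[Exponential Mixing in Stochastic Electroconvection]{Exponential Mixing in Stochastic Electroconvection with an Applied Potential and Highly Degenerate Noise}
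\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a periodic two-dimensional electroconvection model with smooth additive noise. We show that an invariant measure exists for every applied potential, although the potential drives the mean velocity and viscosity does not damp it. We then prove uniqueness and exponential mixing under an algebraic condition on the noise that does not involve the viscosity or the size of the forces. Six Brownian motions acting on the charge alone are enough. When the potential is not zero, three Brownian motions acting on the velocity alone are enough, and two are enough if there are no body forces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A voltage applied to a thin conducting film moves its charges, and the charges set the fluid in motion. A model for this phenomenon was analyzed by Constantin, Elgindi, Ignatova and Vicol \cite{CEIV}. Its stochastic version on the torus $\TT^2$ reads
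\begin{equation}\label{sys}
\begin{cases}
dq+(u\cdot\na q+\La q)\,dt=\Delta\Phi\,dt+\sum_l\tilde g_l\,dW^l,\\
du+(u\cdot\na u-\nu\Delta u+\na p)\,dt=(-qRq-q\na\Phi+f)\,dt+\sum_lg_l\,dW^l,\\
\na\cdot u=0.
\end{cases}
\end{equation}
Here $q$ is the surface charge density, $u$ the velocity, $p$ the pressure, $\La=\sqrt{-\Delta}$ and $R=\na\La^{-1}$. The applied potential $\Phi$ and the body force $f$ do not depend on time, and the $W^l$ are independent Brownian motions.

The ergodic theory of \eqref{sys} has so far been developed without the applied potential. For $\Phi=0$, invariant measures were constructed by Abdo and Ignatova \cite{AI2} and by Abdo, Glatt-Holtz and Ignatova \cite{AGI}. The main theorem of \cite{AGI} states that the invariant measure is unique if $\Phi=0$ and the range of the noise contains the first $N$ modes of the phase space, where $N=N(f,g,\tilde g)$ is large. Its proof uses the asymptotic coupling of \cite{GMR} and gives no rate of convergence. The deterministic system with $\Phi\ne0$ was studied in \cite{AI}, where an attractor is constructed in a frame that moves with the mean velocity.

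In this paper we allow any potential, we replace $N(f,g,\tilde g)$ by a small absolute number, and we prove a spectral gap (Theorems \ref{tmix} and \ref{tmodes}). In particular, the invariant measure $\mu$ is unique and
\begin{equation}\label{intromix}
\Big|\E\varphi(q(t),u(t))-\int\varphi\,d\mu\Big|\le C(\varphi,q_0,u_0)\,e^{-\gamma t}
\end{equation}
for all $(q_0,u_0)\in L^8\times H^1$ and all bounded Lipschitz functions $\varphi$ on $H^{-1/2}\times L^2$. This holds for every $\nu>0$, and for arbitrary nonzero noise amplitudes, in each of the following cases.
\begin{enumerate}
\item[(a)] $\Phi$ and $f$ are arbitrary, and the noise acts on the charge only, through the sines and cosines of $x_1$, $x_2$ and $x_1+x_2$.
\item[(b)] $\Phi\neq0$ and $f$ are arbitrary, and the noise acts on the velocity only, through the three fields with vorticities $\cos x_1$, $\sin x_1$ and $\cos(x_1+x_2)$.
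\item[(c)] $\Phi\ne0$ is arbitrary, $f=0$, and the noise acts on the velocity only, through the two fields with vorticities $\cos x_1$ and $\sin x_1+\cos(x_1+x_2)$.
\end{enumerate}
Any further independent smooth noise may be added. Throughout, the forces and the noise have mean zero. If $\Phi$ is constant in some direction, the corresponding component of the mean velocity is conserved, and uniqueness is understood with this component fixed. For noises spanned by Fourier modes, we determine exactly when our algebraic condition holds.

There are three difficulties. The first is the mean velocity $m=\int u$, which obeys $\dot m=-\int q\na\Phi$ and is not damped by viscosity. We start from the identity
\begin{equation}\label{introG}
d\Big(\tfrac12|m|^2+(q,\Phi)\Big)=\Big(-\|\na\Phi\|^2+\big(q,(u-m)\cdot\na\Phi-\La\Phi\big)\Big)dt+\sum_l(\tilde g_l,\Phi)\,dW^l,
\end{equation}
in which norms and products are those of $L^2$. When $m$ is large, the second drift term oscillates rapidly, except on wave vectors nearly orthogonal to $m$. After removing this resonance we find that the potential exerts a drag on the fluid, and that $m$ has Gaussian tails (Theorem \ref{texist}). Related averaging constructions of Lyapunov functions appear in the study of rotor chains \cite{CE}.

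The second difficulty is the critical dissipation of the charge. The stability estimate of \cite{AGI} has the exponent $\int(\|q\|_{L^4}^4+\|\Delta u\|^2)dt$, for which no exponential moment is available. We use the commutator structure of the electric force, and a norm that depends on the trajectory, to replace it by
\[
\sup_t\|q\|_{L^8}^2+\int\big(\|\na u\|^2+\|\Delta u\|^{10/9}\big)dt .
\]
We show that this quantity does have an exponential moment.

The third difficulty is the degeneracy of the noise. Ergodicity with a few forced modes was established for the Navier--Stokes equations by Hairer and Mattingly \cite{HM1,HM2,HM3}, building on \cite{MP}, and for the Boussinesq system with noise in the temperature in \cite{FGRT}. In cases (b) and (c), interactions among the forced directions never produce a charge direction. We instead use high frequency Lie brackets and the unique continuation property of $\La$ to show that the derivative of the solution with respect to the noise has dense range (Theorem \ref{tdense}).

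The passage from dense range to mixing rests on a known principle: a compact linearization can be compensated by finitely many shifts of the noise. It is due to Kuksin, Nersesyan and Shirikyan \cite{KNS} for bounded noise. For Brownian noise it was developed by Lian, Liu and Lu \cite{LLL}, by Liu and Lu \cite{LL}, who give a spectral gap criterion, and by Liu, Lu and Shi \cite{LLS}. Small powers of the distance are used for a similar purpose in \cite{BKS}. We give a direct proof of the version needed here. Our irreducibility argument follows the method of Agrachev and Sarychev \cite{AS}.

We assume that the noise is smooth in space, whereas \cite{AGI} allows $\tilde g\in L^4$ and $g\in H^1$. We do not know whether a single Brownian motion can suffice, and we do not claim that our algebraic condition is necessary for uniqueness.

Section \ref{snot} fixes the notation. Section \ref{spath} treats the solution map and its linearization, using bounds proved in Appendix \ref{app}. Invariant measures are constructed in Section \ref{sexist}. The dense range property is proved in Section \ref{sdense}, and the spectral gap in Section \ref{smix}. Section \ref{smodes} verifies the hypotheses for concrete noises.

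\section{Functional Setting and Notation}\label{snot}

We give $\TT^2=(\RR/2\pi\ZZ)^2$ its normalized measure. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2$, $a_k$ for the Fourier coefficients of $a$, and $\Pi$ for the Leray projector, which preserves constants. We set $k^\perp=(-k_2,k_1)$.

Throughout, $\nu>0$, the functions $\Phi,f,\tilde g_l,g_l$ are smooth with mean zero, and $f,g_l$ are divergence-free. The pairs $\sigma_l=(\tilde g_l,g_l)$ satisfy $\sum_l\|\sigma_l\|_{H^s}^2<\infty$ for all $s$. The charge has mean zero, and we split the velocity as
\[
u=m+v,\qquad m=\int_{\TT^2}u .
\]
Since $R$ is skew-adjoint, $\int qRq=0$. Hence
\begin{equation}\label{mean}
\dot m=-\int_{\TT^2}q\na\Phi\in E_\Phi:=\operatorname{span}\{k:\Phi_k\neq0\}\subset\RR^2 .
\end{equation}
The component $m_*$ of $m$ orthogonal to $E_\Phi$ is conserved, and we fix it once and for all. When $E_\Phi=\RR^2$, there is no constraint on $m$.

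Let $\cH$ be the space of pairs $z=(\xi,w)$, where $\xi\in H^{-1/2}$ has mean zero and $w\in L^2$ is divergence-free with mean in $E_\Phi$. Let $\cD=\cH\cap(L^2\times H^1)$. The norms are
\[
\|z\|_\cH^2=\|\La^{-1/2}\xi\|^2+\|w\|^2,\qquad\|z\|_\cD^2=\|\xi\|^2+\|w\|_{H^1}^2 .
\]
Let $\cC$ be the Fr\'echet space of smooth elements of $\cH$. The phase spaces are
\[
\cV_p=(0,m_*)+\cH\cap(L^p\times H^1),\quad p=4,8,\qquad\cV=\cV_8 ,
\]
equipped with the distance of $\cH$. By a \emph{ball} of $\cV$ we mean a closed ball for the norm of $L^8\times H^1$. Balls are compact for the distance of $\cH$.

We write $X=(q,u)$ and denote the drift of \eqref{sys} by
\[
F(X)=\big(-u\cdot\na q-\La q+\Delta\Phi,\ \nu\Delta u+f-\Pi(u\cdot\na u+qRq+q\na\Phi)\big).
\]
Its quadratic part defines a symmetric bilinear map $B:\cC\times\cC\to\cC$, with
\[
B(z,z)=-\big(w\cdot\na\xi,\ \Pi(w\cdot\na w+\xi R\xi)\big).
\]

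Let $\Sigma$ be the closed span of the $\sigma_l$ in $\cC$. Let $\cW_T$ be the separable Fr\'echet space of continuous paths $\zeta:[0,T]\to\cC$ with $\zeta(0)=0$. The noise $\sW=\sum_l\sigma_lW^l$ is a Gaussian element of $\cW_T$, and the support of its law is the set of $\Sigma$-valued paths. A \emph{shift} is a finite sum $h=\sum_lh_l(t)\sigma_l$ with $h_l$ smooth and $h_l(0)=0$.

We use three known inequalities for smooth mean-zero functions; see \cite{CGV,AI}. For $2<p,r<\infty$ with $\frac1p+\frac1r=\frac12$,
\begin{align}
\|\La^s(ab)\|&\le C\big(\|\La^sa\|_{L^r}\|b\|_{L^p}+\|a\|_{L^p}\|\La^sb\|_{L^r}\big),&&s>0,\label{prod}\\
\|\La^s(ab)-a\La^sb\|&\le C\big(\|\na a\|_{L^r}\|\La^{s-1}b\|_{L^p}+\|\La^sa\|_{L^r}\|b\|_{L^p}\big),&&s\ge1,\label{KP}\\
(\La a,a^7)&\ge c\|a\|_{L^8}^8.\label{poinc}
\end{align}
Adding a constant to $a$ does not affect \eqref{KP}. Positive constants $c,C$ may depend on $\nu,\Phi,f,(\sigma_l),m_*$, and constants $C_T$ may also depend on $T$.

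\section{The Solution Map and Its Linearization}\label{spath}

We solve \eqref{sys} path by path, in the form
\begin{equation}\label{path}
X(t)=X+\int_0^tF(X(s))\,ds+\zeta(t).
\end{equation}

\begin{prop}\label{pwp}
Let $p\in\{4,8\}$, $X\in\cV_p$ and $\zeta\in\cW_T$. Then \eqref{path} has a unique solution $X(t)=S_t(X,\zeta)$ in $C([0,T];L^p\times H^1)$ with $u\in L^2(0,T;H^2)$. The following bounds are uniform for $\zeta,\zeta'$ in a bounded subset of $\cW_T$.
\begin{enumerate}
\item[(i)] The two norms just mentioned are bounded in terms of $\|X\|_{L^p\times H^1}$.
\item[(ii)] For $t_0>0$ the solution is in $C([t_0,T];C^\infty)$, and each Sobolev norm on $[t_0,T]$ is bounded in terms of $t_0$ and $\|X\|_\cH$. If $X$ is smooth, the solution is in $C([0,T];C^\infty)$.
\item[(iii)] For all $Y\in\cV_4$,
\[
\|S(Y,\zeta')-S(X,\zeta)\|_{L^\infty\cH\cap L^2\cD}\le C_T(X)\Big(\|Y-X\|_\cH+\sup_t\|\zeta'-\zeta\|_{H^3}\Big).
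\]
\end{enumerate}
\end{prop}

The proof adapts the estimates of \cite{AI,AGI} and is given in Appendix \ref{app}. By (ii), (iii) and interpolation,
\begin{equation}\label{cont}
S_t:\cV_4\times\cW_T\to C^\infty\quad\text{is continuous for }0<t\le T.
\end{equation}
The solution of \eqref{sys} is $S_t(X,\sW)$, and $P_t\varphi(X)=\E\varphi(S_t(X,\sW))$ is a Feller semigroup on $\cV_4$ and on $\cV$. By (ii), every invariant measure on $\cV_4$ is carried by smooth pairs, so it suffices to work on $\cV$. Below, It\^o's formula is applied on $[t_0,t]$, where the solution is smooth, and then $t_0\to0$.

For mean-zero scalars $\xi,\theta$ and a divergence-free field $w$, put
\[
b(\xi,\theta,w)=(\xi R\theta+\theta R\xi,w).
\]

\begin{prop}\label{pb}
We have
\begin{align}
|b(\xi,\theta,w)|&\le C\|\La^{-1/2}\xi\|\,\|\theta\|_{L^8}\|w\|_{H^{3/4}},\label{b1}\\
|b(\xi,\xi,w)|&\le C\|\Delta w\|\,\|\La^{-1/2}\xi\|^{9/5}\|\xi\|^{1/5}.\label{b2}
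\end{align}
\end{prop}

\textbf{Proof:} Since $\La R\cdot(w\theta)=\na\cdot(w\theta)=w\cdot\La R\theta$,
\[
b(\xi,\theta,w)=\big(\xi,w\cdot R\theta-R\cdot(w\theta)\big)=\big(\La^{-1}\xi,\La(w\cdot R\theta)-w\cdot\La R\theta\big).
\]
Thus \eqref{KP} with $s=1$ gives
\begin{equation}\label{b3}
|b(\xi,\theta,w)|\le C\|\La^{-1}\xi\|\,\|\theta\|_{L^p}\|\na w\|_{L^r}.
\end{equation}
Take $p=8$ and $r=8/3$, and recall that $H^{1/4}\subset L^{8/3}$. By \eqref{b3} and by H\"older's inequality, the form $(\xi,w)\mapsto b(\xi,\theta,w)$ has norm at most $C\|\theta\|_{L^8}$ both on $H^{-1}\times H^{5/4}$ and on $L^2\times H^{1/4}$. Interpolation gives \eqref{b1}.

Next take $p=20/9$ and $r=20$, so that $H^{1/10}\subset L^p$. The symmetric form $(\xi,\theta)\mapsto b(\xi,\theta,w)$ has norm at most $C\|\Delta w\|$ on $H^{-1}\times H^{1/10}$ and on $H^{1/10}\times H^{-1}$, hence on $H^{-9/20}\times H^{-9/20}$. Since $\|\La^{-9/20}\xi\|\le\|\La^{-1/2}\xi\|^{9/10}\|\xi\|^{1/10}$, \eqref{b2} follows. \qed

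\medskip
For a path $\bar X=(q,u)$ on $[0,T]$ we define the convex functional
\begin{equation}\label{Xi}
\Xi(\bar X)=1+\sup_{[0,T]}\|q\|_{L^8}^2+\int_0^T\big(\|\na u\|^2+\|\Delta u\|^{10/9}\big)dt .
\end{equation}

\begin{prop}\label{plin}
Let $\bar X=(q,u)$ be a $\cV$-valued path, bounded in $L^8\times H^1$, with $u\in L^2(0,T;H^2)$. For $z_0\in\cH$ and a shift $h$, the equation
\begin{equation}\label{lin}
\pa_tz=DF(\bar X)z+h',\qquad z(0)=z_0,
\end{equation}
has a unique solution in $L^\infty\cH\cap L^2\cD$, and
\begin{equation}\label{linest}
\|z\|_{L^\infty\cH\cap L^2\cD}\le e^{C_T\Xi(\bar X)}\big(\|z_0\|_\cH+\|h'\|_{L^1\cH}\big).
\end{equation}
\end{prop}

\textbf{Proof:} Let $z=(\xi,w)$. For a constant $0<\kappa\le1$, set
\[
N^2=\kappa^2\|\La^{-1/2}\xi\|^2+\|w\|^2,\qquad D^2=\kappa^2\|\xi\|^2+\|w\|_{H^1}^2 .
\]
Testing \eqref{lin} with $(\kappa^2\La^{-1}\xi,w)$ gives
\begin{align}
\tfrac12\tfrac d{dt}N^2+\kappa^2\|\xi\|^2+\nu\|\na w\|^2
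={}&\tfrac{\kappa^2}2b(\xi,\xi,u)+\kappa^2(qw,R\xi)-b(\xi,q,w)\nonumber\\
&-(w\cdot\na u,w)-(\xi\na\Phi,w)+\big(h',(\kappa^2\La^{-1}\xi,w)\big).\label{energy}
\end{align}
This identity holds for every solution in $L^\infty\cH\cap L^2\cD$, even if $q$ is only in $L^\infty L^4$, as one sees by mollifying in space. The only delicate term is $u\cdot\na\xi$. Its commutator with the mollifier tends to zero in $L^1L^{4/3}$ by the DiPerna--Lions lemma \cite{DL}, because $\na u\in L^2L^4$ and $\xi\in L^2L^2$. It is tested against the mollification of $\La^{-1}\xi\in L^\infty L^4$.

Let $A=1+\sup_t\|q\|_{L^8}$ and choose $\kappa=A^{-1/4}$. By Proposition \ref{pb} and $H^{1/4}\subset L^{8/3}$, the first five terms on the right of \eqref{energy} are bounded, in order, by constant multiples of
\[
\|\Delta u\|N^{9/5}D^{1/5},\quad A^{3/4}N^{3/4}D^{5/4},\quad A^{5/4}N^{5/4}D^{3/4},\quad\|\na u\|ND,\quad A^{1/4}ND .
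\]
Young's inequality yields
\[
\tfrac d{dt}N^2+cD^2\le C\big(A^2+\|\na u\|^2+\|\Delta u\|^{10/9}\big)N^2+2N\|h'\|_\cH .
\]
Gronwall's lemma gives \eqref{linest}, since changing norms costs only the factor $\kappa^{-1}\le e^{A^2}$. Uniqueness follows. The same estimate holds for Galerkin approximations and gives existence. \qed

\medskip
Apart from dissipation and transport by $u$, all terms of $DF(\bar X)$ have order zero. So, on an interval where $\bar X$ is smooth, for every $s\ge0$,
\begin{equation}\label{linsmooth}
\tfrac d{dt}\|z\|_{H^s}^2+c\|z\|_{H^{s+1/2}}^2\le C\big(\|z\|_{H^s}^2+\|h'\|_{H^s}^2\big),
\end{equation}
where $C$ depends on $s$ and on a Sobolev norm of $\bar X$. Iterating in $s$ shows that $z$ becomes smooth instantly. The same holds backward in time for the adjoint equation.

Because $F$ is quadratic, the difference of two solutions solves the equation linearized about their midpoint. Hence, by convexity of $\Xi$,
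\begin{equation}\label{lip}
\sup_{t\le T}\|S_t(X,\zeta)-S_t(Y,\zeta)\|_\cH\le e^{C_T[\Xi(S(X,\zeta))+\Xi(S(Y,\zeta))]}\|X-Y\|_\cH,\qquad X,Y\in\cV .
\end{equation}

\begin{prop}\label{pdiff}
Let $X_j,Y_j$ lie in a ball of $\cV$, with $X_j\to X$ and $0<\delta_j=\|Y_j-X_j\|_\cH\to0$. Suppose that $(Y_j-X_j)/\delta_j\rightharpoonup z_0$ weakly in $\cH$ and that $\zeta_j\to\zeta$ in $\cW_T$. Then, for every shift $h$,
\[
\delta_j^{-1}\big[S_T(Y_j,\zeta_j+\delta_jh)-S_T(X_j,\zeta_j)\big]\to z(T)\quad\text{strongly in }\cH,
\]
where $z$ solves \eqref{lin} with $\bar X=S(X,\zeta)$.
\end{prop}

\textbf{Proof:} The difference quotient $z_j(t)$ solves \eqref{lin} about the midpoint $\bar X_j$ of the two solutions. By Proposition \ref{pwp}, $\Xi(\bar X_j)$ is bounded and $\bar X_j-\bar X\to0$ in $L^2\cD$. Thus $z_j$ is bounded in $L^\infty\cH\cap L^2\cD$. Along a weakly convergent subsequence, each product in the equation has one factor converging strongly and one converging weakly in $L^2_{t,x}$. By uniqueness the limit is $z$, and $z_j(T)\to z(T)$ in distributions. Finally, $z_j(T)$ is bounded in $C^\infty$ by Proposition \ref{pwp}(ii) and \eqref{linsmooth}, so the convergence is strong. \qed

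\section{Existence of Invariant Measures in the Presence of a Potential}\label{sexist}

No nondegeneracy is assumed in this section, and the noise may vanish.

\begin{thm}\label{texist}
There are functions $V,\cL\ge1$ on $\cV$, continuous for the norm of $L^8\times H^1$, with
\begin{equation}\label{equiv}
V\asymp1+\|q\|_{L^8}^2+\|v\|^2+\|\na v\|^{10/9},\qquad\cL\asymp V+|m|^2,
\end{equation}
and positive constants $T,\eta,M,c,C$ such that, for all $X\in\cV$,
\begin{equation}\label{drift}
P_Te^{\eta\cL}(X)\le e^{\eta\cL(X)}\exp\big(-cV(X)+C\mathbf 1_{\{|m|\le M\}}\big).
\end{equation}
Moreover,
\begin{equation}\label{lyap}
P_te^{\eta\cL}\le C\big(e^{-ct}e^{\eta\cL}+1\big),\qquad t\ge0 .
\end{equation}
The system \eqref{sys} has an invariant probability measure, and every such measure $\mu$ satisfies $\int e^{\eta\cL}d\mu\le C$.
\end{thm}

We first control $(q,v)$ and then $m$, and we combine the two results at the end of the section. We abbreviate $V(X(t))$ to $V(t)$, and likewise for other functions.

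\begin{prop}\label{pV}
There is a function $V\ge1$ as in \eqref{equiv} such that
\begin{equation}\label{dV}
dV+c\big(V+\|\na v\|^2+\|\Delta v\|^{10/9}\big)dt\le C\,dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le CV\,dt,
\end{equation}
where $\mathcal M$ is a continuous local martingale. There is $\eta_0>0$ such that, for $0<\eta\le\eta_0$, $0\le s\le t$ and $T>0$,
\begin{gather}
\E e^{\eta V(t)}\le C\exp\big(\eta e^{-ct}V(0)\big),\qquad\E V(t)^2\le C\big(1+e^{-ct}V(0)^2\big),\label{Vmom}\\
\E\int_s^t\|\Delta v\|^2\le C\big(\E V(s)^2+t-s\big),\label{H2mom}\\
\E e^{\eta\Xi(S(X,\sW))}\le e^{C_T\eta V(X)}.\label{Ximom}
\end{gather}
\end{prop}

\textbf{Proof:} We have $(u\cdot\na q,\La^{-1}q)=-(qRq,v)$. It\^o's formula and \eqref{poinc} therefore give the following upper bounds for drifts, none of which involves $m$:
\begin{align*}
\|\La^{-1/2}q\|^2+\|v\|^2&:\quad-\nu\|\na v\|^2+C(1+\|q\|^2),\\
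\|q\|^2&:\quad-\|\La^{1/2}q\|^2+C,\\
\|q\|_{L^8}^8&:\quad-c\|q\|_{L^8}^8+C .
\end{align*}
The quadratic variation of the last process grows at a rate at most $C\|q\|_{L^8}^{14}$. For large $K_1$, put
\begin{align*}
V_1&=\|\La^{-1/2}q\|^2+\|v\|^2+K_1\|q\|^2+(1+\|q\|_{L^8}^8)^{1/4},\\
D_1&=V_1+\|\na v\|^2+\|\La^{1/2}q\|^2 .
\end{align*}
Using the concavity of the fourth root, we obtain
\begin{equation}\label{dV1}
dV_1+cD_1\,dt\le C\,dt+d\mathcal M_1,\qquad d\langle\mathcal M_1\rangle\le CV_1\,dt .
\end{equation}

By \eqref{prod}, $\|\La^{1/4}(qRq)\|\le C\|q\|_{L^8}\|\La^{1/2}q\|$. Hence
\begin{align*}
|(qRq,\Delta v)|&\le C\|q\|_{L^8}\|\La^{1/2}q\|\,\|\na v\|^{1/4}\|\Delta v\|^{3/4}\\
&\le CV_1^{1/2}D_1^{5/8}\|\Delta v\|^{3/4}\le\tfrac\nu4\|\Delta v\|^2+CV_1^{4/5}D_1 .
\end{align*}
Since $(u\cdot\na v,\Delta v)=0$, the drift of $\|\na v\|^2$ is at most $-\nu\|\Delta v\|^2+CV_1^{4/5}D_1$. By \eqref{dV1}, the drift of $V_1^{9/5}$ is at most $-cV_1^{4/5}D_1+C$. For large $K_2$, the function $V_2=K_2V_1^{9/5}+\|\na v\|^2$ thus satisfies
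\begin{equation}\label{dV2}
dV_2+c\big(V_2+\|\Delta v\|^2\big)dt\le C\,dt+d\mathcal M_2,\qquad d\langle\mathcal M_2\rangle\le CV_2^{13/9}dt .
\end{equation}
It follows that $V_2^{5/9}$ has drift at most $C-c(V_2^{5/9}+V_2^{-4/9}\|\Delta v\|^2)$, and quadratic variation rate at most $CV_2^{5/9}$. Also,
\[
\|\Delta v\|^{10/9}=\big(V_2^{-4/9}\|\Delta v\|^2\big)^{5/9}\big(V_2^{5/9}\big)^{4/9}\le V_2^{-4/9}\|\Delta v\|^2+V_2^{5/9}.
\]
So $V=V_1+V_2^{5/9}$ satisfies \eqref{dV}. The bound \eqref{H2mom} follows from \eqref{dV2} and $V_2\le V^2$.

We now use the exponential martingale inequality
\[
\PP\Big(\sup_t\big(\mathcal M_t-\tfrac\gamma2\langle\mathcal M\rangle_t\big)>a\Big)\le e^{-\gamma a},
\]
with $\gamma$ so small that the dissipation in \eqref{dV} absorbs the quadratic variation. It shows that $\Xi-C(V(0)+T)$ has an exponential upper tail. Since $V\ge1$, this gives \eqref{Ximom} for one small exponent $\eta_0$, and Jensen's inequality gives it for all smaller ones. The same argument applied to $s\mapsto e^{c(s-t)/2}V(s)$ on $[0,t]$ shows that $V(t)-e^{-ct/2}V(0)-C$ has an exponential upper tail, uniformly in $t$. This proves \eqref{Vmom}. \qed

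\medskip
For a smooth function $\psi$, let $\ell(\psi)=(q,v\cdot\na\psi-\La\psi)$. Then
\begin{equation}\label{dqpsi}
d(q,\psi)=\big[(q,m\cdot\na\psi)+\ell(\psi)-(\na\Phi,\na\psi)\big]dt+\sum_l(\tilde g_l,\psi)\,dW^l .
\end{equation}
Together with \eqref{mean}, this proves the identity \eqref{introG} for
\[
G=\tfrac12|m|^2+(q,\Phi).
\]
Since $|\ell(\Phi)|+|(q,\Phi)|\le CV$, we can fix $K$ so that $\cL_0=G+KV\ge\frac12|m|^2$ and
\begin{equation}\label{dL}
d\cL_0+V\,dt\le C\,dt+d\mathcal M_0,\qquad d\langle\mathcal M_0\rangle\le CV\,dt .
\end{equation}
We define $\cL=\cL_0+V$. By \eqref{dL}, $\E e^{\eta(\cL_0(t)-\cL_0(0))}\le e^{C\eta t}$ for small $\eta$. The Cauchy--Schwarz inequality and \eqref{Vmom} then give $\eta_1>0$ such that
\begin{equation}\label{Lexp}
\E e^{\eta_1(\cL(t)-\cL(0))}\le\exp\big(C(1+t)-\eta_1(1-e^{-ct})V(0)\big),\qquad t\ge0 .
\end{equation}
This gives a gain when $V$ is large. The next proposition gives one when $m$ is large.

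\begin{prop}\label{pdrag}
Suppose $\Phi\ne0$. There are $c_\Phi,C>0$ such that the following holds for all large $T$. If $X^j\in\cV$ satisfy $V(X^j)\le T^2$ and their mean velocities satisfy $|m^j|\to\infty$, then
\[
\limsup_{j\to\infty}\big[P_T\cL(X^j)-\cL(X^j)\big]\le-c_\Phi T+CT^{2/3}.
\]
\end{prop}

\textbf{Proof:} We may pass to subsequences, and we omit the index $j$ on the solutions. Put $t_0=T^{2/3}$ and $L=T^{1/3}$. For large $T$, \eqref{Vmom} and \eqref{H2mom} give
\begin{equation}\label{after}
\sup_{t\ge t_0}\E V(t)^2\le C,\qquad\E\int_{t_0}^T\|\Delta v\|^2\le CT .
\end{equation}
By \eqref{dV} and \eqref{dL}, $\E[\cL(t_0)-\cL(0)]\le Ct_0$. It is therefore enough to prove the stated bound for $\E[G(T)-G(t_0)]$.

\textbf{Step 1. Oscillatory integrals.} Write the drifts of $q$ and $v$ as $-m\cdot\na q+F_1$ and $-m\cdot\na v+F_2$. Then
\begin{align*}
\|F_1\|_{H^{-1}}&\le C\big(1+\|q\|+\|q\|\,\|v\|_{L^\infty}\big),\\
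\|F_2\|&\le C\big(1+\|q\|_{L^4}^2+\|\Delta v\|+\|v\|_{L^\infty}\|\na v\|\big).
\end{align*}
For $k\ne0$, let $y_k$ be $q_k$ or a component of $(qv)_k$. Agmon's inequality gives $\|v\|_{L^\infty}\|\na v\|\le C\|v\|\,\|\Delta v\|$. So, by the product rule, the drift of $y_k$ is $-i(m\cdot k)y_k+r_k$, where
\[
|r_k|\le C|k|\big(V\|\Delta v\|+V^{3/2}\big)\le C|k|\big(V^2+\|\Delta v\|^2\big).
\]
Also $|y_k|\le CV$ and $|\dot m|\le CV^{1/2}$. For $\gamma\in C_b^1(\RR^2)$, It\^o's formula for $\gamma(m)y_k$ and \eqref{after} give
\begin{equation}\label{osc1}
\Big|\E\int_{t_0}^T(m\cdot k)\gamma(m)y_k\,dt\Big|\le C|k|T\|\gamma\|_{C^1}.
\end{equation}
Since $\E\int_{t_0}^T|m(t)-m^j|\,|y_k|\,dt\le C_T$, we also have
\begin{equation}\label{osc2}
|m^j\cdot k|\,\Big|\E\int_{t_0}^T\gamma(m)y_k\,dt\Big|\le C_T|k|\,\|\gamma\|_{C^1}.
\end{equation}

\textbf{Step 2. The resonant direction.} Suppose first that, along a subsequence, $m^j\cdot k_0$ is bounded for some $k_0\in\ZZ^2\setminus\{0\}$. Let $n=k_0/|k_0|$. Then $|m^j\cdot k|\to\infty$ for every $k$ not parallel to $n$. Split $\Phi=\Phi^r+\Phi^o$, where $\Phi^r$ collects the modes parallel to $n$.

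Fix, independently of the sequence, a basis of $E_\Phi$ made of wave vectors of $\Phi$. Let $c_\Phi$ be the minimum of $|k|^2|\Phi_k|^2$ over this basis. The vectors $m^j-m_*\in E_\Phi$ are unbounded, so some basis vector is not parallel to $n$. Therefore
\begin{equation}\label{cPhi}
\|\na\Phi^o\|^2\ge c_\Phi>0 .
\end{equation}

Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $[-L,L]$, supported in $[-2L,2L]$, with $|\chi'|\le C/L$. Set $s=m\cdot n$ and
\[
G_r=\int_0^s\tau\chi(\tau)\,d\tau+\chi(s)(q,\Phi^r).
\]
Then $\E|G_r(t)|\le CL^2$ for $t\ge t_0$. We have $\dot s=-(q,n\cdot\na\Phi)$ and $m\cdot\na\Phi^r=s\,n\cdot\na\Phi^r$. By \eqref{introG} and \eqref{dqpsi}, the drift of $G-G_r$ is
\begin{align}
&-\|\na\Phi^o\|^2-(1-\chi(s))\|\na\Phi^r\|^2\nonumber\\
&\quad+\big[\ell(\Phi^o)+s\chi(s)(q,n\cdot\na\Phi^o)\big]+(1-\chi(s))\ell(\Phi^r)-\chi'(s)\dot s\,(q,\Phi^r).\label{GGr}
\end{align}

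\textbf{Step 3. Averaging.} We integrate \eqref{GGr} over $[t_0,T]$ and take expectations. The expressions $\ell(\psi)$ and $(q,n\cdot\na\psi)$ are series in the $y_k$ with coefficients $O(|k||\psi_k|)$, and $\sum_k|k||\Phi_k|<\infty$.

The contribution of the square bracket tends to zero as $j\to\infty$. This follows from \eqref{osc2}, with $\gamma=1$ and $\gamma=s\chi(s)$, and from dominated convergence in $k$.

For $k$ parallel to $n$ we have $m\cdot k=\pm|k|s$. We apply \eqref{osc1} with $\gamma=(1-\chi(s))/s$, whose $C^1$ norm is at most $C/L$. This shows that $(1-\chi(s))\ell(\Phi^r)$ contributes at most $CT/L$. The last term of \eqref{GGr} is bounded by $CV/L$, so it also contributes at most $CT/L$.

The constants do not depend on $n$. By \eqref{cPhi},
\[
\limsup_j\E[G(T)-G(t_0)]\le-c_\Phi(T-t_0)+CT/L+CL^2\le-c_\Phi T+CT^{2/3}.
\]
If no such $k_0$ exists, then $|m^j\cdot k|\to\infty$ for all $k\ne0$, and the same argument applies with $\Phi^o=\Phi$ and $\chi=0$. \qed

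\medskip
\textbf{Proof of Theorem \ref{texist}:} Let $J=\cL(T)-\cL(0)$. By \eqref{Lexp} and Proposition \ref{pdrag}, we can fix $T$, and then $M$, so that
\[
\E e^{\eta_1J}\le e^{-\eta_1V(X)/2}\ \text{ if }V(X)>T^2,\qquad\E J\le-1\ \text{ if }V(X)\le T^2\text{ and }|m|>M .
\]
When $\Phi=0$ we take $M>|m_*|$, and the second case is empty.

If $V(X)>T^2$, Jensen's inequality gives $\E e^{\eta J}\le e^{-\eta V(X)/2}$ for $\eta\le\eta_1$. If $V(X)\le T^2$, then $\E(J^2+e^{\eta_1J})\le C_T$ uniformly in $m$, by \eqref{introG}, \eqref{Vmom} and \eqref{Lexp}. For $\eta\le\eta_1/2$,
\[
e^{\eta J}\le1+\eta J+C\eta^2\big(J^2+e^{\eta_1J}\big).
\]
So, for small $\eta$ and $|m|>M$, we get $\E e^{\eta J}\le e^{-\eta/2}\le e^{-\eta V(X)/(2T^2)}$. For $|m|\le M$ we use only that $\E e^{\eta J}$ is bounded. This proves \eqref{drift}.

The last factor in \eqref{drift} is at most $e^{-c}$ outside a ball, so $P_Te^{\eta\cL}\le e^{-c}e^{\eta\cL}+C$. Iteration and \eqref{Lexp} give \eqref{lyap}. Balls are compact and $P_t$ is Feller, so the Krylov--Bogoliubov argument produces an invariant measure. For any invariant $\mu$ and any $N$, \eqref{lyap} and Jensen's inequality give
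\[
\int\big(e^{\eta\cL}\wedge N\big)d\mu\le\int\big(C(e^{-ct}e^{\eta\cL}+1)\wedge N\big)d\mu .
\]
We let $t\to\infty$ and then $N\to\infty$. \qed

\section{Propagation of the Noise}\label{sdense}

Let $\cA$ be the smallest closed subspace of $\cC$ that contains $\Sigma$ and satisfies $B(\cA,\cA)\subset\cA$. Let $\mathcal U$ be the space of pairs $(0,w)\in\cC$ in which $w$ has mean zero. We assume:
\begin{itemize}
\item[(H0)] $\Phi\ne0$, or $\tilde g_l\neq0$ for some $l$.
\item[(H1)] $\mathcal U\subset\cA$.
\end{itemize}
If (H0) fails, then $\|q(t)\|\le e^{-t}\|q_0\|$, and the invariant measures are those of the Navier--Stokes equations. Note that (H1) does not require $\cA$ to contain any charge direction.

\begin{thm}\label{tdense}
Assume {\rm(H0)} and {\rm(H1)}, and let $T>0$. For almost every path $\zeta$ of $\sW$ and every $X\in\cV$, the following holds. As $h$ ranges over the shifts, the endpoints $z(T)$ of the solutions of \eqref{lin} with $\bar X=S(X,\zeta)$ and $z_0=0$ form a dense subspace of $\cH$.
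\end{thm}

We call a path $\zeta\in\cW_T$ \emph{good} if it takes values in $\Sigma$ and, for each rational $t\in(0,T)$, every $\sigma_l$ is a cluster point in $\cC$ of the sequence $\sqrt n\,(\zeta(t+\frac1n)-\zeta(t))$. Almost every path is good. Indeed, each term of this sequence has the law of $\sW(1)$, whose support is $\Sigma$. So the sequence visits a given neighborhood of $\sigma_l$ infinitely often with positive probability, and this probability is one by Blumenthal's law.

We work with the adjoint equation $\pa_t\pi=-DF(X(t))^*\pi$, where the adjoint is taken in $\cC$ for the product of $L^2\times L^2$. For $\pi=(\rho,r)$ it reads
\begin{equation}\label{adj}
\begin{cases}
\pa_t\rho=-u\cdot\na\rho+\La\rho+\Pi_0\big(r\cdot Rq-R\cdot(qr)+r\cdot\na\Phi\big),\\
\pa_tr=-\nu\Delta r+\Pi_\Phi\big(-u\cdot\na r+\sum_ir_i\na u_i+\rho\na q\big).
\end{cases}
\end{equation}
Here $\Pi_0$ removes the mean, and $\Pi_\Phi$ projects onto divergence-free fields with mean in $E_\Phi$.

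Let $\hat F(X,\pi)=(F(X),-DF(X)^*\pi)$. By a \emph{polynomial} we mean a continuous scalar polynomial function of the smooth pair $Z=(X,\pi)$. For a polynomial $\mathsf P$, we write $\hat F\mathsf P$ for its derivative along $\hat F$, and $\pa_\psi\mathsf P$ for its derivative in the direction $(\psi,0)$, where $\psi\in\cC$. Both are polynomials. The next statement is a pathwise form of H\"ormander's argument, in the spirit of \cite{MP,FS}.

\begin{prop}\label{pideal}
Let $\zeta$ be good and let $I\subset(0,T)$ be an open interval. Let $Z(t)=(S_t(X,\zeta),\pi(t))$, where $\pi\in C(I;\cC)$ solves \eqref{adj}. Then the set $\cI$ of polynomials that vanish at $Z(t)$ for all $t\in I$ is invariant under $\hat F$, and under $\pa_\psi$ for every $\psi\in\cA$.
\end{prop}

\textbf{Proof:} We have
\[
Z(t)-Z(s)=\int_s^t\hat F(Z)\,d\tau+(\zeta(t)-\zeta(s),0).
\]
Let $\mathsf P\in\cI$ and let $t\in I$ be rational. Along a subsequence, $\sqrt n\,(Z(t+\frac1n)-Z(t))\to(\sigma_l,0)$. Hence $\pa_{\sigma_l}\mathsf P(Z(t))=0$, and $\pa_{\sigma_l}\mathsf P\in\cI$ by continuity.

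Iterating and using Taylor's formula, we find that $\mathsf P(Z(t)+(\psi,0))=0$ for all $\psi\in\Sigma$ and $t\in I$. Taking $\psi=\zeta(s)-\zeta(t)$ gives $\mathsf P(Z(s)+\int_s^t\hat F(Z)d\tau)=0$. Differentiating at $t=s$ gives $\hat F\mathsf P\in\cI$.

The set of $\psi$ with $\pa_\psi\cI\subset\cI$ is thus a closed subspace containing $\Sigma$. The second component of $\hat F$ is affine in $X$, so $[\pa_\phi,[\pa_\psi,\hat F]]=2\pa_{B(\phi,\psi)}$. This subspace is therefore closed under $B$, and it contains $\cA$. \qed

\medskip
\textbf{Proof of Theorem \ref{tdense}:} Fix a good path. Let $(\xi_T,w_T)\in\cH$ be orthogonal to all the endpoints. Solve \eqref{adj} backward from $\pi(T)=(\La^{-1}\xi_T,w_T)$. The solution is in $C((0,T];L^2)$ and is smooth in space on $(0,T)$. We show that $\pi(T)=0$.

\textbf{Step 1. The adjoint velocity is constant in space.} If $h'$ is supported in $(0,T)$, then $0=(z(T),\pi(T))=\int_0^T(h',\pi)dt$. Hence $(\pi(t),\sigma_l)=0$ on $(0,T)$ for all $l$. Since
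\[
\pa_\psi\hat F\,(\pi,\phi)=-2(\pi,B(\phi,\psi)),
\]
Proposition \ref{pideal} shows that the set of $\phi\in\cA$ orthogonal to all $\pi(t)$ is closed under $B$. So it equals $\cA$. By (H1), $r(t)$ equals its mean $\bar r(t)\in E_\Phi$.

Write $\{a,b\}=\na^\perp a\cdot\na b$. The first equation of \eqref{adj} and the curl of the second now reduce to
\begin{equation}\label{red}
\pa_t\rho+u\cdot\na\rho=\La\rho+\bar r\cdot\na\Phi,\qquad\{\rho,q\}=0 .
\end{equation}
For $(0,w)\in\mathcal U$, the vector field $[\pa_{(0,w)},\hat F]$ preserves $\cI$. Its $q$ and $\rho$ components are $-w\cdot\na q$ and $-w\cdot\na\rho$, and its $r$ component vanishes when $r$ is constant. This gives the following rule, which extends to complex $w$ by linearity.
\begin{itemize}
\item[($*$)] If a polynomial in $(q,\rho,\bar r)$ vanishes along the solution on an open time interval, then so does its derivative in the direction $(w\cdot\na q,w\cdot\na\rho,0)$.
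\end{itemize}

\textbf{Step 2. The gradient of $\rho$ vanishes wherever that of $q$ does not.} Apply $\hat F$ to the polynomial $\{\rho,q\}(x)$. Since $\na\cdot u=0$, the transport terms give $-u\cdot\na\{\rho,q\}$, which is zero. What remains is
\[
\{\La\rho+\bar r\cdot\na\Phi,q\}+\{\La q-\Delta\Phi,\rho\}=0 .
\]
By ($*$),
\begin{align}
&\{\La(w\cdot\na\rho),q\}+\{\La(w\cdot\na q),\rho\}\nonumber\\
&\qquad+\{\La\rho+\bar r\cdot\na\Phi,w\cdot\na q\}+\{\La q-\Delta\Phi,w\cdot\na\rho\}=0.\label{rel}
\end{align}
Take $w=k^\perp e^{iNk\cdot x}$, with $k\in\ZZ^2\setminus\{0\}$ fixed and $N\to\infty$. For smooth $a$,
\[
\La(e^{iNk\cdot x}a)=e^{iNk\cdot x}\big(N|k|a+O(1)\big),
\]
with the error bounded in $C^1$, because $\big||Nk+j|-N|k|\big|\le|j|$. Each of the first two terms of \eqref{rel} therefore equals
\[
iN^2|k|e^{iNk\cdot x}(k^\perp\cdot\na\rho)(k^\perp\cdot\na q)+O(N),
\]
and the last two are $O(N)$. Hence $(k^\perp\cdot\na\rho)(k^\perp\cdot\na q)=0$ for all $k$. At each point of $(0,T)\times\TT^2$, one of the two gradients must vanish.

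\textbf{Step 3. Unique continuation.} The charge cannot vanish identically on a time interval. If it did, applying $\pa_{\sigma_l}$ and $\hat F$ to the polynomials $q(x)$ would give $\tilde g_l=0$ and $\Delta\Phi=0$, contrary to (H0). Since $q$ has mean zero, there are open intervals $I$ arbitrarily close to $T$, and discs $O$, such that $\na q\ne0$ on $I\times O$.

By Step 2, $\na\rho=0$ on $I\times O$. By \eqref{red}, $\na(\La\rho+\bar r\cdot\na\Phi)=0$ there. Applying ($*$) on $I$, we obtain $\na\La(w\cdot\na\rho)=0$ on $I\times O$. So, for $t\in I$, the function $a=\pa_i(w\cdot\na\rho(t))$ satisfies
\[
a=\La a=0\quad\text{in }O .
\]
This forces $a\equiv0$, by a classical argument. The harmonic function $e^{-y\La}a$ on $\TT^2\times(0,\infty)$ has zero Cauchy data on $O\times\{0\}$. Its extension by zero across this set is harmonic, hence analytic, hence zero.

Thus $w\cdot\na\rho(t)$ is constant, and it vanishes because it has mean zero. As $w$ is arbitrary and $\rho$ has mean zero, $\rho=0$ on $I$. Now \eqref{red} gives $\bar r\cdot\na\Phi=0$, that is, $\bar r\perp E_\Phi$. So $\bar r=0$ on $I$. We have shown that $\pi$ vanishes at times arbitrarily close to $T$, and therefore $\pi(T)=0$. \qed

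\section{Uniqueness of the Invariant Measure and Exponential Mixing}\label{smix}

Let $\cS\subset\cA$ be the smallest closed subspace of $\cC$ that contains $\Sigma$ and contains $B(\phi,\psi)$ whenever $\phi,\psi\in\cS$ and $B(\psi,\psi)=0$. Our last hypothesis is:
\begin{itemize}
\item[(H2)] $(0,f)\in\cS$.
\end{itemize}
It is automatic if $f=0$. If $\mathcal U\subset\cS$, then (H1) and (H2) hold for every $f$.

Fix $T,\eta,M$ as in Theorem \ref{texist} and set $\Gamma=e^{\eta\cL/4}$. For $\varphi:\cV\to\RR$ and $0<\alpha<1$, define
\[
|\varphi|_0=\sup_X\frac{|\varphi(X)|}{\Gamma(X)},\qquad[\varphi]=\sup_{X\ne Y}\frac{|\varphi(X)-\varphi(Y)|}{\|X-Y\|_\cH^\alpha\,\Gamma(X)\Gamma(Y)},\qquad\|\varphi\|_*=|\varphi|_0+[\varphi].
\]
Bounded Lipschitz functions have finite norm, so the following theorem contains \eqref{intromix}.

\begin{thm}\label{tmix}
Assume {\rm(H0)}, {\rm(H1)} and {\rm(H2)}. Then \eqref{sys} has exactly one invariant probability measure $\mu$ on $\cV_4$. There are $\alpha\in(0,1)$ and $\gamma,C>0$ such that
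\[
\Big\|P_t\varphi-\int\varphi\,d\mu\Big\|_*\le Ce^{-\gamma t}\|\varphi\|_*,\qquad t\ge0 .
\]
\end{thm}

We begin by choosing $\alpha$. With the constant $C_T$ of \eqref{lip}, put
\[
\Theta(X)=e^{\alpha C_T\Xi(S(X,\sW))}\,\Gamma(S_T(X,\sW)).
\]
Then
\begin{equation}\label{sync}
|\varphi(S_T(X,\sW))-\varphi(S_T(Y,\sW))|\le[\varphi]\,\|X-Y\|_\cH^\alpha\,\Theta(X)\Theta(Y).
\end{equation}
By H\"older's inequality, $\E\Theta^3\le(\E e^{12\alpha C_T\Xi})^{1/4}(P_Te^{\eta\cL})^{3/4}$. In view of \eqref{Ximom} and \eqref{drift}, we can fix $\alpha$ so small that
\begin{equation}\label{Theta}
\big(\E\Theta(X)^3\big)^{1/3}\le\Gamma(X)\exp\big(-c_1V(X)+C_1\mathbf 1_{\{|m|\le M\}}\big)
\end{equation}
for some $c_1,C_1>0$. This gives a contraction far from the origin. The next two propositions supply the contraction on balls and the irreducibility.

\begin{prop}\label{ploc}
Assume {\rm(H0)} and {\rm(H1)}. For every ball $\mathcal K\subset\cV$ and every $\epsilon>0$ there is $\delta>0$ such that
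\[
|P_T\varphi(X)-P_T\varphi(Y)|\le\epsilon\|\varphi\|_*\|X-Y\|_\cH^\alpha
\]
whenever $X,Y\in\mathcal K$ and $\|X-Y\|_\cH\le\delta$.
\end{prop}

\textbf{Proof:} Take $\|\varphi_j\|_*\le1$ and $X_j,Y_j\in\mathcal K$ with $0<\delta_j=\|Y_j-X_j\|_\cH\to0$. It is enough to show that $\delta_j^{-\alpha}|P_T\varphi_j(Y_j)-P_T\varphi_j(X_j)|\to0$ along a subsequence. We may assume that $X_j\to X\in\mathcal K$ and $(Y_j-X_j)/\delta_j\rightharpoonup z_0$.

Fix $\epsilon>0$ and a compact set $\mathcal Q\subset\cW_T$ of good paths with $\PP(\sW\notin\mathcal Q)\le\epsilon^3$. Let $\zeta_0\in\mathcal Q$. By Theorem \ref{tdense} there is a shift $h$ for which the solution of \eqref{lin} about $S(X,\zeta_0)$, with datum $z_0$, satisfies
\[
\|z(T)\|_\cH^\alpha\,\Gamma(S_T(X,\zeta_0))^2<\epsilon .
\]
Then, for all $\zeta$ in some neighborhood of $\zeta_0$ and all large $j$,
\begin{equation}\label{comp}
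|\varphi_j(S_T(Y_j,\zeta+\delta_jh))-\varphi_j(S_T(X_j,\zeta))|\le\epsilon\delta_j^\alpha .
\end{equation}
Otherwise \eqref{comp} would fail along a subsequence with paths $\zeta_j\to\zeta_0$, contradicting Proposition \ref{pdiff} and \eqref{cont}.

Cover $\mathcal Q$ by finitely many such neighborhoods, with shifts $h^1,\dots,h^N$. Choose functions $\chi_1,\dots,\chi_N\ge0$ on $\cW_T$, each vanishing outside the corresponding neighborhood, such that $\chi_0=1-\sum_{i\ge1}\chi_i$ is nonnegative and vanishes on $\mathcal Q$. We can take them Lipschitz for one of the norms $\sup_t\|\zeta(t)\|_{H^s}$.

Write $\Psi_j(\zeta)=\varphi_j(S_T(Y_j,\zeta))$. For $i\ge1$, the Cameron--Martin formula gives
\[
\E\big[\chi_i(\sW)\Psi_j(\sW+\delta_jh^i)\big]=\E\big[\chi_i(\sW-\delta_jh^i)\Psi_j(\sW)\mathcal E_{ij}\big],
\]
where the density satisfies $\|\mathcal E_{ij}-1\|_{L^2(\PP)}=O(\delta_j)$. By \eqref{lyap}, $\Psi_j(\sW)$ is bounded in $L^2(\PP)$. So the right side equals $\E[\chi_i(\sW)\Psi_j(\sW)]+O(\delta_j)$.

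We now use \eqref{comp} for $i\ge1$, and \eqref{sync} for $i=0$. This yields
\[
|P_T\varphi_j(Y_j)-P_T\varphi_j(X_j)|\le O(\delta_j)+\epsilon\delta_j^\alpha+\delta_j^\alpha\,\E\big[\chi_0(\sW)\Theta(X_j)\Theta(Y_j)\big].
\]
By H\"older's inequality and \eqref{Theta}, the last expectation is at most $C(\mathcal K)\epsilon$. Since $\alpha<1$ and $\epsilon$ is arbitrary, the claim follows. \qed

\begin{prop}\label{preach}
Assume {\rm(H2)}. There is a smooth $X_\sharp\in\cV$ with the following property. Let $\mathcal O$ be an open neighborhood of $X_\sharp$ for the norm of $L^8\times H^1$. Then, for every $X\in\cV$, $P_t(X,\mathcal O)>0$ for all large $t$. Moreover, $P_t(\cdot,\mathcal O)$ is lower semicontinuous on $\cV$ for $t>0$.
\end{prop}

\textbf{Proof:} The semicontinuity follows from \eqref{cont} and Fatou's lemma.

\textbf{Step 1. The noise can imitate any $\cS$-valued path.} Fix a smooth $X$ and $t>0$. Let $\mathcal R$ be the closure, for the distance of $\cH$, of the set of points $S_t(X,\zeta)$ with $\zeta$ taking values in $\Sigma$. Call a subspace $\mathcal G\supset\Sigma$ of $\cC$ admissible if $S_t(X,\zeta)\in\mathcal R$ for all piecewise linear $\mathcal G$-valued $\zeta$. By Proposition \ref{pwp}(iii), the same then holds for all continuous paths in $\overline{\mathcal G}$. By Zorn's lemma there is a maximal admissible $\mathcal G$, and it is closed.

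Let $\phi,\psi\in\mathcal G$ with $B(\psi,\psi)=0$. Let $\zeta$ be a $\mathcal G$-valued path and $a$ a continuous real function on $[0,t]$. Put
\[
\beta(s)=\epsilon^{-1}\psi+\tfrac\epsilon2a(s)\phi,\qquad\beta_n(s)=\sqrt2\sin(2\pi ns/t)\,\beta(s),
\]
and let $Y=S\big(X,\zeta+\int_0^\cdot B(\beta,\beta)\big)$. Expanding $F(Y+\beta_n)$ shows that
\[
Y+\beta_n=S(X,\zeta+\beta_n+e_n),\qquad e_n=\int_0^\cdot\big[B(\beta,\beta)-B(\beta_n,\beta_n)-DF(Y)\beta_n\big].
\]
The paths $\beta_n$ are $\mathcal G$-valued, are bounded in $\cW_t$, and vanish at time $t$. Also $e_n\to0$ in $\cW_t$, by the Riemann--Lebesgue lemma. So Proposition \ref{pwp}(iii) gives $Y(t)=\lim_nS_t(X,\zeta+\beta_n)\in\mathcal R$.

As $\epsilon\to0$, $B(\beta,\beta)\to aB(\phi,\psi)$. Since $a$ is arbitrary, $\mathcal G+\RR B(\phi,\psi)$ is admissible. By maximality, $B(\phi,\psi)\in\mathcal G$. Hence $\cS\subset\mathcal G$. By (H2) we may take $\zeta(s)=-s(0,f)$. Thus $\mathcal R$ contains the value at time $t$ of the solution with neither noise nor body force.

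\textbf{Step 2. The unforced dynamics} (compare \cite{AI}). Let $X_*=(-\La\Phi,m_*)$ and $\theta=q+\La\Phi$. Without noise and body force,
\[
\pa_t\theta+u\cdot\na q+\La\theta=0,\qquad\pa_tu+\Pi(u\cdot\na u+qR\theta)=\nu\Delta u .
\]
Testing with $(\La^{-1}\theta,u)$ gives
\[
\tfrac12\tfrac d{dt}\|X(t)-X_*\|_\cH^2+\|\theta\|^2+\nu\|\na u\|^2=0 .
\]
By Proposition \ref{pwp}(ii), the orbit is precompact in $C^\infty$. By LaSalle's principle, $\theta=0$ and $u=m$ along any orbit in its $\omega$-limit set. The first equation then gives $m\cdot\na\La\Phi=0$, so $m=m_*$. Hence $X(t)\to X_*$.

\textbf{Step 3. Conclusion.} Set $X_\sharp=S_1(X_*,0)$. Starting from $X\in\cV$, we use no control on $[0,1]$, which makes the solution smooth. For large $t$, Steps 1 and 2 provide a control on $[1,t-1]$ that ends as close to $X_*$ as we wish. We use no control on $[t-1,t]$. By \eqref{cont}, this gives a $\Sigma$-valued path $\zeta$ with $S_t(X,\zeta)\in\mathcal O$, and the same holds for all nearby paths. Since $\zeta$ is in the support of $\sW$, we conclude that $P_t(X,\mathcal O)>0$. \qed

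\medskip
\textbf{Proof of Theorem \ref{tmix}:} We follow the scheme of Ionescu Tulcea and Marinescu \cite{IM}. Let $P=P_T$, and let $\mu$ be any invariant probability measure. By \eqref{lyap} and Jensen's inequality,
\begin{equation}\label{Gam}
P^n\Gamma\le(P^n\Gamma^2)^{1/2}\le C(e^{-cn}\Gamma+1).
\end{equation}
In particular, $|P^n\varphi|_0\le C|\varphi|_0$.

\textbf{Step 1. Contraction of the seminorm.} Let $\lambda=e^{-c_1}<1$. We claim that
\begin{equation}\label{DF}
[P\varphi]\le\lambda[\varphi]+C|\varphi|_0 .
\end{equation}
Let $\mathcal K$ be a ball containing the set $\{|m|\le M+1,\ V\le1+2C_1/c_1\}$. Let $\delta\le1$ be given by Proposition \ref{ploc} with $\epsilon=\lambda$. We bound the quotient that defines $[P\varphi]$ in three cases.

If $\|X-Y\|_\cH>\delta$, it is at most $C\delta^{-\alpha}|\varphi|_0$. If $\|X-Y\|_\cH\le\delta$ and $X,Y\in\mathcal K$, it is at most $\lambda\|\varphi\|_*$. In the remaining case, either one of the two points has $V>1+2C_1/c_1$, or both have $|m|>M$. Then \eqref{sync} and \eqref{Theta} bound the quotient by $\lambda[\varphi]$. This proves \eqref{DF}. By iteration,
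\begin{equation}\label{DFn}
\|P^n\varphi\|_*\le\lambda^n[\varphi]+C|\varphi|_0 .
\end{equation}

\textbf{Step 2. Convergence in the weaker norm.} We show that
\begin{equation}\label{weakconv}
\sup_{\|\varphi\|_*\le1}\Big|P^n\varphi-\int\varphi\,d\mu\Big|_0\to0 .
\end{equation}
Let $X_n,Y_n$ be independent chains with kernel $P$, starting at $X$ and $Y$. Let $\mathcal O$ be the $\epsilon$-neighborhood of $X_\sharp$ in $L^8\times H^1$, with $\epsilon\le1$. Let $\tau$ be the first time at which both chains are in $\mathcal O$.

By \eqref{Gam} and Fatou's lemma, almost surely there is a ball $\mathcal K$ of integer radius, centered at $X_\sharp$, such that the pair visits $\mathcal K\times\mathcal K$ infinitely often. For each such ball, Proposition \ref{preach} and compactness give $N$ and $p_0>0$ such that, from any point of $\mathcal K\times\mathcal K$, the pair enters $\mathcal O\times\mathcal O$ within $N$ steps with probability at least $p_0$. Hence $\tau<\infty$ almost surely.

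For $\|\varphi\|_*\le1$, the strong Markov property, \eqref{DFn} and \eqref{Gam} give
\[
|P^n\varphi(X)-P^n\varphi(Y)|\le C\epsilon^\alpha+C\big(\Gamma(X)+\Gamma(Y)\big)\PP(\tau>n)^{1/2}.
\]
We integrate in $Y$ against $\mu$, let $n\to\infty$, and then let $\epsilon\to0$. Since $\Gamma\in L^1(\mu)$, we obtain $P^n\varphi(X)\to\int\varphi\,d\mu$ for each $X$, uniformly in $\varphi$. The functions $P^n\varphi$ are equicontinuous on balls by \eqref{DFn}, so the convergence is uniform on balls. Outside a large ball, $|P^n\varphi-\int\varphi\,d\mu|/\Gamma\le C(e^{-cn}+1/\Gamma)$ is small for large $n$. This proves \eqref{weakconv}.

Since $\mu$ was arbitrary and bounded Lipschitz functions determine a measure, \eqref{weakconv} also proves uniqueness.

\textbf{Step 3. The spectral gap.} Let $\int\varphi\,d\mu=0$ and $\|\varphi\|_*\le1$. By \eqref{DFn},
\[
\|P^{2n}\varphi\|_*\le\lambda^n[P^n\varphi]+C|P^n\varphi|_0\le C\lambda^n+C|P^n\varphi|_0 .
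\]
By \eqref{weakconv}, this is at most $\frac12$ for some $n$ independent of $\varphi$. Iteration gives exponential decay at multiples of $2nT$. Finally, the operators $P_t$, $0\le t\le T$, are uniformly bounded for $\|\cdot\|_*$. This follows from \eqref{lip} and the H\"older estimate leading to \eqref{Theta}, with \eqref{lyap} in place of \eqref{drift}. \qed

\section{Noises Acting on a Few Fourier Modes}\label{smodes}

We complexify $\cC$ and its subspaces. For $k\in\ZZ^2\setminus\{0\}$, let
\[
\sq_k=(e^{ik\cdot x},0),\qquad\su_k=\big(0,-ik^\perp|k|^{-2}e^{ik\cdot x}\big),
\]
so that the velocity in $\su_k$ has vorticity $e^{ik\cdot x}$. For finite symmetric sets $\cZ_q,\cZ_u\subset\ZZ^2\setminus\{0\}$, possibly empty, consider the conditions:
\begin{itemize}
\item[(Z1)] $\cZ_u\cup(\cZ_q+\cZ_q)$ generates the group $\ZZ^2$.
\item[(Z2)] $\cZ_q\ne\emptyset$, or $\cZ_u$ has two elements of different lengths.
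\end{itemize}
For $\cZ_q=\emptyset$ these are the conditions of \cite{HM1}.

\begin{thm}\label{tmodes}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $\Sigma$ contains $\sq_k$ for $k\in\cZ_q$ and $\su_k$ for $k\in\cZ_u$. If {\rm(Z1)} and {\rm(Z2)} hold, then $\mathcal U\subset\cS$. If $\Sigma$ is spanned by these modes, then {\rm(Z1)} and {\rm(Z2)} are also necessary for {\rm(H1)}.
\item[(b)] If $\Sigma$ contains the elements of $\mathcal U$ with vorticities $\cos x_1$, $\sin x_1$ and $\cos(x_1+x_2)$, then $\mathcal U\subset\cS$.
\item[(c)] If $\Sigma$ contains the elements of $\mathcal U$ with vorticities $\cos x_1$ and $\sin x_1+\cos(x_1+x_2)$, then $\mathcal U\subset\cA$.
\end{enumerate}
\end{thm}

The sets $\cZ_u=\emptyset$ and $\cZ_q=\{\pm(1,0),\pm(0,1),\pm(1,1)\}$ satisfy (Z1) and (Z2). So Theorems \ref{tmix} and \ref{tmodes} give the three cases listed in the introduction.

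\medskip
\textbf{Proof of Theorem \ref{tmodes}:} Write $\phi*\psi=-2B(\phi,\psi)$. A direct computation gives
\begin{equation}\label{table}
\begin{aligned}
\su_j*\sq_k&=(j^\perp\cdot k)\,|j|^{-2}\,\sq_{j+k},\\
\sq_j*\sq_k&=(j^\perp\cdot k)\big(|j|^{-1}-|k|^{-1}\big)\su_{j+k},\\
\su_j*\su_k&=(j^\perp\cdot k)\big(|j|^{-2}-|k|^{-2}\big)\su_{j+k},
\end{aligned}
\end{equation}
where the products vanish if $j+k=0$. The real and imaginary parts of a single mode have square zero. So $\cS$ is stable under multiplication by any mode that it contains.

(a) Let $Q=\{k:\sq_k\in\cS\}$ and $U=\{k:\su_k\in\cS\}$. These sets are symmetric. For nonparallel $j,k$, \eqref{table} gives three rules:
\begin{enumerate}
\item[(1)] if $j\in Q$ and $k\in U$, then $j+k\in Q$;
\item[(2)] if $j,k\in Q$ and $|j|\ne|k|$, then $j+k\in U$;
\item[(3)] if $j,k\in U$ and $|j|\neq|k|$, then $j+k\in U$.
\end{enumerate}
We use \cite[Proposition 4.4]{HM1}: if a finite symmetric set contains two nonparallel vectors of different lengths, then rule (3) produces every nonzero element of the group it generates. Hence $U\cup\{0\}$ is a group as soon as $U$ contains such a pair. Note also that a set of vectors which are neither all parallel nor all of equal length contains such a pair. This settles the case $\cZ_q=\emptyset$.

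Suppose $\cZ_q\neq\emptyset$. We first find nonparallel $j\in Q$ and $k\in U$. If $\cZ_u\ne\emptyset$, they exist by (Z1). If $\cZ_u=\emptyset$, the elements of $\cZ_q$ are not all parallel. They are not all of equal length either, since otherwise $\cZ_q+\cZ_q$ would lie in the proper subgroup where $|k|^2$ is even. So there are nonparallel $j,j'\in\cZ_q$ of different lengths, and we take $k=j+j'$.

By (1), $j+nk\in Q$ for all $n\ge0$. By (2), $2j+nk\in U$ for all large $n$. Hence $U\cup\{0\}$ is a group of rank two.

Given $j',j''\in Q$, choose $k'\in U$ not parallel to $j'$, such that $j'+k'$ is neither parallel to $j''$ nor of the same length. This excludes only two lines and a circle. By (1) and (2), $j'+j''+k'\in U$, and so $j'+j''\in U\cup\{0\}$. By (Z1), $U=\ZZ^2\setminus\{0\}$, which means that $\mathcal U\subset\cS$.

For the converse, let $\mathbb G$ be the group generated by the set in (Z1). The closed span of the $\su_k$ with $k\in\mathbb G$ and the $\sq_k$ with $k\in\cZ_q+\mathbb G$ is stable under $B$, so it contains $\cA$. Thus (H1) forces $\mathbb G=\ZZ^2$. If (Z2) fails, then $\cA=\Sigma$ is finite-dimensional.

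(b) We have $\su_{(\pm1,0)}\in\cS$. Let $\beta=\su_{(1,1)}+\su_{(-1,-1)}$ and $\psi=\su_{(2,1)}-\su_{(0,-1)}$. Then
\[
\su_{(1,0)}*\beta=\tfrac12\psi,\qquad\su_{(-1,0)}*\psi=-\tfrac45\su_{(1,1)} .
\]
So $U$ contains $\pm(1,0)$ and $\pm(1,1)$, and rule (3) gives all of $\ZZ^2\setminus\{0\}$.

(c) Call the two given elements $\phi_1$ and $\phi_2$. The products $\phi_1*\phi_2$ and $\phi_2*\phi_2$ are nonzero multiples of the real and imaginary parts of $\su_{(1,0)}*\beta$. Hence $\psi,\bar\psi\in\cA$. Next,
\[
\psi*\psi=-\tfrac{16}5\su_{(2,0)},\qquad\su_{(2,0)}*\bar\psi=\tfrac32\su_{(2,1)}-\tfrac1{10}\su_{(0,-1)} .
\]
The last element is not proportional to $\psi$. So $\cA$ contains $\su_{\pm(2,1)}$ and $\su_{\pm(0,1)}$, and therefore $\su_{\pm(2,2)}$. Finally,
\[
\su_{(-2,-2)}*\big(\phi_1*\su_{(2,1)}\big)=\tfrac25\,\su_{(-2,-2)}*\big(\su_{(3,1)}-\su_{(1,1)}\big)=\tfrac1{25}\su_{(1,-1)} .
\]
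The vectors $(0,1)$ and $(1,-1)$ have different lengths and generate $\ZZ^2$. Rule (3), applied in $\cA$, gives $\mathcal U\subset\cA$. \qed

\appendix

\section{Pathwise Bounds and Stability}\label{app}

We prove Proposition \ref{pwp}. The a priori estimates below hold uniformly when the data are mollified and $-\epsilon\Delta Q$ is added to the left side of the first equation. A solution is obtained in the limit by the Aubin--Lions lemma. Constants may depend on $T$ and on Sobolev norms of the paths.

Write $\zeta=(\tilde\phi,\phi)$, $Q=q-\tilde\phi$ and $U=u-\phi$. Then
\[
\pa_tQ+u\cdot\na Q+\La Q=G_1,\qquad\pa_tU+\Pi(U\cdot\na U+QRQ)-\nu\Delta U=G_2,
\]
where
\begin{align*}
G_1&=\Delta\Phi-\La\tilde\phi-u\cdot\na\tilde\phi,\\
G_2&=f+\nu\Delta\phi-\Pi\big(\phi\cdot\na U+u\cdot\na\phi+\tilde\phi RQ+qR\tilde\phi+q\na\Phi\big).
\end{align*}
For $s\ge0$,
\[
\|G_1\|_{H^s}\le C(1+\|U\|_{H^s}),\qquad\|G_2\|_{H^s}\le C(1+\|Q\|_{H^s}+\|U\|_{H^{s+1}}).
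\]

\textbf{Step 1. Low norms.} Test the system with $(\La^{-1}Q,U)$. The cubic terms cancel, and $(\phi\cdot\na Q,\La^{-1}Q)=-\frac12b(Q,Q,\phi)$ is controlled by \eqref{b2}. Thus
\begin{equation}\label{a1}
\tfrac d{dt}\|(Q,U)\|_\cH^2+c\|(Q,U)\|_\cD^2\le C\big(1+\|(Q,U)\|_\cH^2\big).
\end{equation}
Testing with $Q$, $Q^{p-1}$ and $-\Delta U$, and using $(U\cdot\na U,\Delta U)=0$, we obtain
\begin{align}
\tfrac d{dt}\|Q\|^2+\|\La^{1/2}Q\|^2&\le C(1+\|U\|^2),\label{a2}\\
\tfrac d{dt}\|Q\|_{L^p}&\le C(1+\|U\|_{H^1}),\label{a3}\\
\tfrac d{dt}\|\na U\|^2+\nu\|\Delta U\|^2&\le C\big(1+\|Q\|_{L^4}^4+\|U\|_{H^1}^2\big).\label{a4}
\end{align}
These inequalities give (i). They also show that $\|q(t)\|_{L^p}$ and $\|\na u(t)\|$ are upper semicontinuous at $t=0$. Together with weak continuity, this gives strong continuity there.

\textbf{Step 2. Higher norms.} Since $(u\cdot\na Q,\La Q)=\frac12b(\La Q,\La Q,u)$, \eqref{b2} gives
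\[
|(u\cdot\na Q,\La Q)|\le C\|\Delta u\|\,\|\La^{1/2}Q\|\,\|\La Q\| .
\]
Integrating by parts,
\[
|(u\cdot\na Q,\Delta Q)|\le\|\na u\|_{L^4}\|\na Q\|\,\|\na Q\|_{L^4}\le C\|\Delta u\|\,\|\La Q\|\,\|\La^{3/2}Q\| .
\]
Hence, for $s=\frac12$ and $s=1$,
\begin{equation}\label{a5}
\tfrac d{dt}\|\La^sQ\|^2+\|\La^{s+1/2}Q\|^2\le C\|\Delta u\|^2\|\La^sQ\|^2+C(1+\|U\|_{H^1}^2).
\end{equation}
For $s\ge1$, let $N_s=1+\|Q\|_{H^s}^2+\|U\|_{H^{s+1}}^2$. We apply \eqref{KP} with $p=r=4$ to the two transport terms, and use $\|QRQ\|_{H^s}\le C\|Q\|_{H^{3/2}}\|Q\|_{H^s}$. This gives
\begin{equation}\label{a6}
\tfrac d{dt}N_s+cN_{s+1/2}\le C\big(1+\|U\|_{H^2}^2+\|Q\|_{H^{3/2}}^2\big)N_s .
\end{equation}
For smooth data, \eqref{a1}--\eqref{a6} bound all Sobolev norms on $[0,T]$.

For general data we apply these inequalities in order. At each stage, the dissipation terms already controlled bound the time integral of the norm to be estimated next; for \eqref{a3}, with $p=4$, we use $H^{1/2}\subset L^4$. We may therefore start the next estimate at a slightly later time, at which this norm is at most its average. The resulting bounds on $[t_0,T]$ depend on $X$ only through $\|X\|_\cH$. Continuity in time follows from \eqref{path}. This proves (ii).

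\textbf{Step 3. Stability.} Let $e=\zeta'-\zeta$, $\hat X=(\hat q,\hat u)=S(X,\zeta)+e$ and $z=(\xi,w)=S(Y,\zeta')-\hat X$. Then
\[
\pa_tz=DF\big(\hat X+\tfrac12z\big)z+G_3,\qquad G_3=F(\hat X)-F(\hat X-e),
\]
and $\|G_3\|_{H^{-1}}\le C(X)\|e\|_{H^3}$. We use \eqref{energy} with $\kappa=1$ and with $G_3$ in place of $h'$. As in \cite{AGI}, the terms cubic in $z$ cancel:
\[
\tfrac12b(\xi,\xi,w)+(\xi w,R\xi)-b(\xi,\xi,w)-(w\cdot\na w,w)=0 .
\]
The terms containing $\hat q$ are at most $C\|\hat q\|_{L^4}\|\xi\|\,\|w\|_{L^4}$. By \eqref{b2} and Ladyzhenskaya's inequality,
\[
\tfrac d{dt}\|z\|_\cH^2+c\|z\|_\cD^2\le C\big(1+\|\hat q\|_{L^4}^4+\|\Delta\hat u\|^2\big)\|z\|_\cH^2+C\|G_3\|_{H^{-1}}^2 .
\]
Gronwall's lemma gives (iii), and with it uniqueness. \qed

\end{document}
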